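\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}

\title{Ramsey goodness of trees, uniformly in the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A connected graph $G$ is $H$-good if the Ramsey number $R(G,H)$ equals $(|G|-1)(\chi(H)-1)+\sigma(H)$, where $\sigma(H)$ is the least size of a color class in a proper $\chi(H)$-coloring of $H$. Confirming a conjecture of Balla, Pokrovskiy and Sudakov, Montgomery, Pavez-Sign\'e and Yan proved that an $n$-vertex tree of maximum degree $\Delta$ is $H$-good when $n\geq C_{\Delta,\chi(H)}|H|$.

We remove the dependence on $\chi(H)$ and replace $|H|$ by the size $m$ of the largest color class, showing that $n\geq C_\Delta m$ suffices. We also show that $n\geq C(\Delta+\log m)m$ suffices for an absolute constant $C$, and that $n\geq \Omega(\Delta m)$ is needed in general. This determines the threshold up to an absolute constant factor whenever $\Delta\geq\log m$.
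\end{abstract}

\section{Introduction}

The Ramsey number $R(G,H)$ of two graphs is the least integer such that every graph with that many vertices contains $G$ or has $H$ in its complement. Few Ramsey numbers are known exactly, and many of those come from one construction. Let $\sigma(H)$ be the least size of a color class in a proper coloring of $H$ with $\chi(H)$ colors. Burr \cite{Bur} observed that if $G$ is connected and $|G|\geq\sigma(H)$, then
\begin{equation}\label{Eburr}
R(G,H)\geq (|G|-1)(\chi(H)-1)+\sigma(H).
\end{equation}
This is witnessed by the disjoint union of $\chi(H)-1$ cliques of order $|G|-1$ and one clique of order $\sigma(H)-1$. Following Burr and Erd\H{o}s \cite{BE}, $G$ is called \emph{$H$-good} if (\ref{Eburr}) is an equality.

Chv\'atal \cite{Ch} proved that all trees are good for all complete graphs. For a general $H$, one asks how large $G$ has to be. Pokrovskiy and Sudakov \cite{PSpaths} showed that paths on at least $4|H|$ vertices are $H$-good. For cycles, after work in \cite{ABS,PScycles,HHKL}, Kuang and Wang \cite{KW} recently showed that $C|H|$ vertices suffice. In both results the constant is independent of $\chi(H)$.

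Less is known for trees. Let $T$ have $n$ vertices and maximum degree at most $\Delta$, and let $k=\chi(H)$. Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} proved that $T$ is $H$-good once $n$ is large in terms of $\Delta$ and $H$. Balla, Pokrovskiy and Sudakov \cite{BPS} showed that $n\geq C_{\Delta,k}|H|\log^4|H|$ is enough, and conjectured that the logarithms are unnecessary. Montgomery, Pavez-Sign\'e and Yan \cite{MPY} proved this conjecture. Their constant $C_{\Delta,k}$ is not explicit, and they note that it is very far from their lower bound of $\Delta/(100k\log\Delta)$. In a related direction, Li \cite{Li} bounded the Ramsey number of an arbitrary large tree versus a fixed complete multipartite graph in terms of the bipartite case.

Our main result removes the dependence on $k$, and gives a bound that is linear in $\Delta$.

\begin{theorem}\label{Tmain}
There is an absolute constant $C$ with the following property. Let $H$ have a proper $\chi(H)$-coloring in which one class has size $\sigma(H)$ and all classes have size at most $m$. Let $\Delta\geq2$, and let $T$ be an $n$-vertex tree with maximum degree at most $\Delta$. Then $T$ is $H$-good if
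\begin{enumerate}[(i)]
\item $n\geq 2^{C\Delta^4}m$, or
\item $n\geq C(\Delta+\log m)m$.
\end{enumerate}
\end{theorem}

One may always take $m=|H|$, so (i) extends the theorem of \cite{MPY} to a constant depending only on $\Delta$. If $H$ is the complete $k$-partite graph $K_m^k$ with parts of size $m$, the bounds do not involve $k$ at all, so $T$ may be much smaller than $H$. Our proof does not use the theorem of \cite{MPY}, and so it also gives a new proof of the conjecture from \cite{BPS}.

The term $\Delta m$ in (ii) cannot be improved. The next result strengthens the lower bound of \cite{MPY} by a factor of $\log\Delta$.

\begin{theorem}\label{Tlower}
There is a constant $\Delta_0$ such that for all $\Delta\geq\Delta_0$, $m\geq3$ and $k\geq2$, some tree with maximum degree $\Delta$ and at least $\Delta m/6$ vertices is not $K_m^k$-good.
\end{theorem}

Thus for $\Delta\geq\max(\Delta_0,\log m)$ and $m\geq 3$, the order from which all trees of maximum degree $\Delta$ are $K_m^k$-good is $\Theta(\Delta m)$, uniformly in $k$. We do not determine the order of this threshold when $\Delta$ is unbounded but much smaller than $\log m$.

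\section{Overview}

\subsection*{Notation}

Logarithms are to base $2$. For $S\subseteq V(G)$, let $\Gamma(S)$ be the set of vertices with a neighbor in $S$, which may meet $S$, and let $N[S]=S\cup\Gamma(S)$. We say that $S$ \emph{misses} the vertices outside $N[S]$. An \emph{$m$-set} is a set of $m$ vertices. A set $B$ is \emph{$m$-joined} if there is an edge between any two disjoint $m$-sets in $B$. In that case each $m$-set in $B$ misses fewer than $m$ vertices of $B$. Throughout, $\Delta\geq2$, $T$ is an $n$-vertex tree with maximum degree at most $\Delta$, and $M=\Delta m$.

Trees are rooted, and a \emph{leaf} is a vertex with no children. In a rooted forest with $\ell$ leaves, the number $d^+(v)$ of children of $v$ satisfies
\begin{equation}\label{Eleaves}
\sum_{v\text{ not a leaf}}(d^+(v)-1)\leq\ell.
\end{equation}
When part of a tree is embedded, an embedded vertex is \emph{active} if it has an unembedded child. The \emph{standard order} of a tree is a depth-first order in which the children of each vertex are visited in increasing order of the sizes of their subtrees.

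\subsection*{Proof outline}

We deduce Theorem~\ref{Tmain} from an embedding result that does not mention the chromatic number.

\begin{theorem}\label{Tembed}
Let $n,m,\Delta$ satisfy (i) or (ii) of Theorem~\ref{Tmain}, with $C$ sufficiently large. Let $G$ be a graph with at least $n$ vertices such that
\begin{enumerate}[({P}1)]
\item $|N[S]|\geq n$ for every $m$-set $S$, and
\item $|N[S\cup S']|\geq 2n-1$ for all disjoint $m$-sets $S,S'$ with no edges between them.
\end{enumerate}
Then $G$ contains $T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By (\ref{Eburr}), it is enough to show the following for all $k$ and $1\leq m_1\leq\dots\leq m_k\leq m$: if $G$ has at least $(k-1)(n-1)+m_1$ vertices and does not contain $T$, then $G^c$ contains $K_{m_1,\dots,m_k}$. We use induction on $k$, the case $k=1$ being trivial. For $k\geq2$, Theorem~\ref{Tembed} shows that (P1) or (P2) fails.

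If $S$ violates (P1), then $G-N[S]$ has at least $(k-2)(n-1)+m_1$ vertices. By induction its complement contains $K_{m_1,\dots,m_{k-1}}$, and we take the last part inside $S$. If $S,S'$ violate (P2), we take two parts inside $S$ and $S'$, which finishes the case $k=2$. For $k\geq3$, the graph $G-N[S\cup S']$ has at least $(k-3)(n-1)+m_1$ vertices, so induction provides the parts of sizes $m_1,\dots,m_{k-2}$.
\end{proof}

In Section~\ref{Smany} we set up our embedding tools and deal with trees that have more than $13M$ leaves. This case needs only (P1), and is due to \cite{BPS}.

In Section~\ref{Sfew} we treat trees with few leaves. We first try to embed $T$ one vertex at a time. If we get stuck, then some $m$-set has its whole neighborhood in a set $A$ of about $n$ vertices. By (P2), the $m$-sets outside $A$ have almost $n$ neighbors outside $A$. We keep a small piece of the embedding and continue, leaving $A$ whenever possible. Either this embeds $T$, or we find an $m$-joined set $B$ such that $B$ and $N[B]$ both have $n\pm O(M)$ vertices. This step, in Section~\ref{Sjoined}, is what removes the dependence on $k$.

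It remains to embed $T$ in $N[B]$, which may have very few vertices to spare. As in \cite{MPY}, we use a nested sequence of random sets, called a vortex there, together with the fact that sets much smaller than the number of spare vertices typically expand well. We choose the random sets during the embedding, which allows a short analysis (Section~\ref{Sfill}). To get a bound linear in $\Delta$, we show in Section~\ref{Sfinish} that only $O(m)$ vertices of $T$ have degrees too large to be handled late. We embed these vertices first and join them up afterwards by paths of length $\Omega(\log m)$.

\section{Embedding a tree with many leaves}\label{Smany}

We begin with the usual way of making small sets expand, in a form similar to one in \cite{MPY}.

\begin{lemma}\label{Lclean}
Let $P,Q\subseteq V(G)$ and $a,d\geq1$, and suppose that $|N[S]\cap Q|>2da$ for every $a$-set $S\subseteq P$. Then there is $W\subseteq P$ with $|W|<a$ and $|N[W]\cap Q|\leq d|W|$ such that every nonempty $S\subseteq P\setminus W$ with $|S|\leq a$ satisfies $|\Gamma(S)\cap(Q\setminus W)|>(d-1)|S|$.
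\end{lemma}
\begin{proof}
Take a largest $W\subseteq P$ with $|W|\leq2a$ and $|N[W]\cap Q|\leq d|W|$. The hypothesis forces $|W|<a$. For $S$ as in the statement, maximality gives $|N[W\cup S]\cap Q|>d|W\cup S|$. Hence $N[S]$ has more than $d|S|$ vertices in $Q\setminus N[W]$, and at most $|S|$ of them lie outside $\Gamma(S)$.
\end{proof}

Our main tool is the embedding method of Friedman and Pippenger \cite{FP} and Haxell \cite{Hax}. We phrase it as an online matching procedure, as in \cite{FFP}, and allow steps to be undone, as in \cite{Mo,DKN}.

A \emph{state} consists of a set $Q\subseteq V(G)$ of \emph{free} vertices and an integer \emph{capacity} $c(v)\geq0$ for every vertex $v$, free or not. Write $c(S)=\sum_{v\in S}c(v)$ and $\partial S=\Gamma(S)\cap Q$. For an integer $\Lambda\geq1$, the state is
\begin{itemize}
\item \emph{$\Lambda$-safe} if $|\partial S|\geq\min(c(S),\Lambda)$ for all $S\subseteq V(G)$;
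\item \emph{$\Lambda$-roomy} if $|\partial S|>2\Lambda$ whenever $c(S)>\Lambda$.
\end{itemize}
We omit $\Lambda$ when it is clear. If $c(v)\geq1$ and $w$ is a free neighbor of $v$, the \emph{move} $v\to w$ removes $w$ from $Q$ and lowers $c(v)$ by one. The move is \emph{safe} if the new state is safe. A free vertex is \emph{spare} if removing it from $Q$ leaves a safe state, so any move to a spare vertex is safe. We embed trees by moves, placing on $w$ a child of the vertex at $v$. Occupied vertices are never free. The next lemma is proved in the appendix.

\begin{lemma}\label{Lstate}
Consider a $\Lambda$-safe state.
\begin{enumerate}[(i)]
\item It stays safe if we lower capacities, lower $\Lambda$, add vertices to $Q$, or undo any earlier move. In particular, if it arose from an earlier state by moves, then each of its spare vertices was spare in that earlier state.
\item If it is roomy, then all but at most $\Lambda$ free vertices are spare.
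\item If it is roomy and $c(v)\geq1$, then there is a safe move from $v$.
\end{enumerate}
The same holds in directed graphs, with out-neighbors in place of neighbors.
\end{lemma}

As in \cite{BPS}, leaves can be added at the end by Hall's theorem.

\begin{lemma}\label{Lhall}
Suppose that all of $T$ except for some leaves is embedded, and let $P$ be the set of images of the parents of these leaves. Suppose that the state is $\Lambda$-safe, that all capacities are at most $\Lambda/m$, and that the capacity of each vertex of $P$ is at least its number of missing leaves. If $|N[S]|\geq n$ for every $m$-set $S\subseteq P$, then the embedding extends to $T$.
\end{lemma}
\begin{proof}
By Hall's theorem, it suffices that each $S\subseteq P$ has at least as many unoccupied neighbors as missing leaves. If $|S|<m$, then $c(S)\leq\Lambda$, so $|\partial S|\geq c(S)$. If $|S|\geq m$ and $\ell$ leaves are missing in total, then $N[S]$ has at least $n-(n-\ell)=\ell$ unoccupied vertices.
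\end{proof}

Now suppose that $|G|\geq n\geq200M$ and that (P1) holds. Apply Lemma~\ref{Lclean} with $P=Q=V(G)$, $a=m$ and $d=2\Delta+1$ to get a set $W$ with $|W|<m$. Place the root of $T$ on a vertex outside $W$, and make all other vertices outside $W$ free. Give capacity $2\Delta$ to the vertices outside $W$ and capacity $0$ to those in $W$. We call this the \emph{initial state}. Every $S\subseteq V(G)\setminus W$ satisfies $|\partial S|\geq2\Delta\min(|S|,m)$, so the initial state is $2M$-safe. By (P1), while at most $n-6M$ vertices of $T$ are embedded, every $m$-set $S$ satisfies
\begin{equation}\label{Eroom}
|\partial S|\geq n-m-|W|-(n-6M)>4M.
\end{equation}

\begin{lemma}[Balla, Pokrovskiy and Sudakov \cite{BPS}]\label{Lmany}
If $|G|\geq n\geq200M$, (P1) holds, and $T$ has more than $13M$ leaves, then $G$ contains $T$.
\end{lemma}
\begin{proof}
Start from the initial state. A set with capacity above $2M$ has more than $m$ vertices, so by (\ref{Eroom}) the state stays roomy while we embed the non-leaves of $T$ by safe moves. Now apply Lemma~\ref{Lhall}.
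\end{proof}

\section{Embedding a tree with few leaves}\label{Sfew}

In this section $T$ has at most $13M$ leaves. Every subtree containing the root then also has at most $13M$ leaves.

\subsection{Finding a joined set}\label{Sjoined}

\begin{lemma}\label{Ljoined}
Suppose that $|G|\geq n\geq200M$, that (P1) and (P2) hold, and that $G$ does not contain $T$. Then $G$ has an $m$-joined set $B$ with $|B|\geq n-60M$ and $|N[B]|\leq n+60M$.
\end{lemma}
\begin{proof}
Start from the initial state and embed $T$ by safe moves while the state is $2M$-roomy. As $G$ does not contain $T$, we reach a state that is not roomy, with some subtree $T_0$ embedded. There is then an $m$-set $S_0$ with $|\partial S_0|\leq4M$. Let $A$ be the union of $S_0$, $\partial S_0$, $W$ and the image of $T_0$. Then $N[S_0]\subseteq A$, so (P1) gives
\[ n\leq|A|\leq|T_0|+5M\leq n+5M. \]

An $m$-set $S$ outside $A$ has no edges to $S_0$. By (P2), $|N[S]\setminus A|\geq2n-1-|A|\geq n-6M$. Apply Lemma~\ref{Lclean} with $P=Q=V(G)\setminus A$, $a=m$ and $d=2\Delta+1$, and let $O$ be what remains of $V(G)\setminus A$ after deleting the resulting set. Then $|V(G)\setminus O|\leq n+6M$, and every $S\subseteq O$ satisfies
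\begin{equation}\label{EO}
|\Gamma(S)\cap O|\geq2\Delta|S|\ \text{ if }|S|\leq m,\qquad |\Gamma(S)\cap O|\geq n-7M\ \text{ if }|S|= m.
\end{equation}

Undo the latest moves until only $20M$ vertices of $T$ are embedded. They all lie in $A$, so all of $O$ is free. Now make two changes. First, forbid moves from $O$ to $V(G)\setminus O$. That is, work in the directed graph obtained by directing each edge both ways and deleting the arcs that leave $O$. Second, lower every capacity outside $W$ by $\Delta$. This at least halves each capacity, and leaves enough for all unembedded children.

The new state is $2M$-safe. Indeed, with the new capacities, we have $|\partial S|\geq\min(2c(S),2M)$ when $S$ is disjoint from $O$, by the safety of the old state. The same holds when $S\subseteq O$, by (\ref{EO}). For a general $S$, apply this to whichever of $S\setminus O$ and $S\cap O$ has the larger capacity.

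From now on, a set with capacity above $2M$ contains an $m$-set inside $O$ or an $m$-set outside $O$. At most $n-20M$ vertices of $O$ are ever occupied, so by (\ref{EO}) an $m$-set inside $O$ always has more than $4M$ free out-neighbors. With (\ref{Eroom}), this shows that the state is roomy while at most $n-6M$ vertices are embedded.

Repeatedly choose an active vertex whose image $v$ lies outside $O$, and embed one of its children. If $v$ has a spare neighbor in $O$, move there. Otherwise make any safe move. Stop when there is no such active vertex, or when $n-6M$ vertices are embedded.

Suppose that all active vertices lie in $O$ when we stop. Set the capacities outside $O$ to zero. The state is then roomy however many further vertices we embed, so we can complete a copy of $T$, a contradiction.

Hence $n-6M$ vertices are embedded. Those lying in $O$ are leaves of the embedded subtree, so there are at most $13M$ of them. Thus at least $n-39M$ of the moves made after the two changes ended outside $O$. Let $B$ be the set of vertices from which these moves were made. By (\ref{Eleaves}), $|B|\geq n-52M$. Each vertex of $B$ had no spare neighbor in $O$ at some earlier time, so by Lemma~\ref{Lstate}(i) it has none now. By Lemma~\ref{Lstate}(ii), $N[B]$ therefore contains at most $13M+2M$ vertices of $O$, and so $|N[B]|\leq n+21M$. This is less than $2n-1$, so $B$ is $m$-joined by (P2).
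\end{proof}

\subsection{Using almost all free vertices}\label{Sfill}

Let $\gamma\geq2$ and $a\geq1$ be integers. Call a state \emph{$(\gamma,a)$-wide} if all capacities are at most $\gamma$ and there are $Y\subseteq Q$ and $b\geq0$ with $|Y|\geq2b+20\gamma a$ such that every $a$-set of vertices with positive capacity misses at most $b$ vertices of $Y$. A set with capacity above $\gamma a$ contains such an $a$-set. So a wide state is $\gamma a$-roomy, and stays so during the next $8a$ moves. Put $h(a)=2\lceil\log a\rceil+1$, and note that $h(a)\leq2a$.

\begin{lemma}\label{Lconnect}
Consider a state that is $\gamma a$-safe and $(\gamma,a)$-wide. Let $v,v'$ be distinct non-free vertices, and suppose that $v$, $v'$ and all free vertices have capacity at least $2$. Then we can join $v$ to $v'$ by a path whose $h(a)$ inner vertices are taken by safe moves, with at most one move from each vertex.
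\end{lemma}
\begin{proof}
Grow complete binary trees of depth $\lceil\log a\rceil$ from $v$ and from $v'$ by safe moves. This takes fewer than $8a$ moves, and each tree has at least $a$ leaves. At least $|Y|-8a-2b>\gamma a$ free vertices are adjacent to a leaf of each tree, so one of them is spare. Move to it from a leaf of the first tree. This creates the required path, and we undo all moves that are not on it.
\end{proof}

The next lemma says that a safe state can be continued until only $O(\gamma^3a)$ vertices are free, even though $a$-sets may miss a constant proportion of the graph.

\begin{lemma}\label{Lfill}
There is an absolute integer constant $K_0$ such that the following holds with $\beta=1/(1000\gamma)$ and $K=K_0\gamma^3$. Consider a $\gamma a$-safe state in which all capacities are at most $\gamma$ and all free vertices have capacity $\gamma$. Suppose that every $a$-set of vertices with positive capacity misses at most $\beta|Q|$ vertices of $Q$. Then either of the following tasks can be carried out using free vertices, provided that it needs at most $|Q|-Ka$ of them.
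\begin{enumerate}[(a)]
\item Complete the embedding of a tree in which each vertex has at most $\gamma$ children, given that an initial segment of its standard order is embedded and that each active vertex has capacity at least its number of unembedded children.
\item Join given disjoint pairs of non-free vertices of capacity at least $2$ by disjoint paths, each with a prescribed number of inner vertices that is at least $20h(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In task (a) we embed one vertex at a time in the standard order. In task (b) we build the paths one after another. We extend each from one end, one vertex at a time, and supply its last $h(a)$ inner vertices by Lemma~\ref{Lconnect}. We call the one-vertex steps \emph{ordinary}. In task (b), the two ends of each remaining gap are called active.

In task (a), if $t\geq1$ vertices remain unembedded, then at most $2+\log t$ vertices are active. Indeed, the active vertices $v_1,\dots,v_j$ lie in this order on a path descending from the root. For $i<j$, the vertex $v_i$ has an unembedded child whose subtree is at least as large as the subtree of $v_{i+1}$. So the subtree sizes at least halve at each step, and $t\geq2^{j-2}$.

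We work in rounds. At the start of each round we set the capacities of all non-free, non-active vertices to zero. We will then have a safe state and a set $U\subseteq Q$ such that, with $u=|U|$, $\eta=(a/u)^{1/3}$ and $O=Q\setminus U$,
\begin{enumerate}[({I}1)]
\item $|O|\leq u/(20\gamma)$, and
\item every $a$-set of vertices with positive capacity misses at most $(\beta+10\eta)u$ vertices of $U$.
\end{enumerate}
In the first round we take $U=Q$. The number of vertices still needed is at most $|Q|-Ka$ at the start of every round, so $u\geq Ka/2$. As $K_0$ is large, this gives $10\eta\leq\beta$. It also gives $20\gamma a\leq4\beta u$, so the state is $(\gamma,a)$-wide, with $b=2\beta u$, as long as at least $8\beta u=u/(125\gamma)$ vertices of $U$ are free.

\smallskip
\noindent\textbf{Setting aside the next set.} Choose $U'\subseteq U$ of size $\lfloor u/2\rfloor$ uniformly at random. By Hoeffding's inequality \cite{Hoe}, a given $a$-set as in (I2) misses more than $(\beta+11\eta)|U'|$ vertices of $U'$ with probability at most $\exp(-\eta^2u/2)=\exp(-a(u/a)^{1/3}/2)$. At most $6u$ vertices have positive capacity, so there are at most $(6eu/a)^a$ such sets. As $u/a$ is large, we can fix $U'$ so that this happens for none of them.

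Remove spare vertices of $U'$ from $Q$, one at a time and without changing capacities, for as long as possible. Let $U^*$ be the set of removed vertices and $u^*=|U^*|$. The state stays wide, so $|U'\setminus U^*|\leq\gamma a$ by Lemma~\ref{Lstate}(ii). Hence $0.4u\leq u^*\leq u/2$, and each $a$-set as in (I2) misses at most
\begin{equation}\label{Enext}
(\beta+11\eta)(u^*+\gamma a)\leq(\beta+12\eta)u^*\leq\big(\beta+10(a/u^*)^{1/3}\big)u^*
\end{equation}
vertices of $U^*$.

\smallskip
\noindent\textbf{Embedding.} Continue the task until it is finished or at most $u/(50\gamma)$ vertices are free. In an ordinary step from $v$, move to a spare neighbor of $v$ in $O$ if there is one, and otherwise make any safe move. We must check that the state is wide before each step. Let $t$ be the number of vertices embedded so far in this round. While $t\leq u/3$, at least $u/6$ vertices of $U$ are free, so the state is wide.

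Consider the first time that $t\geq u/4$, when also $t\leq u/3$. We claim that fewer than $a+\gamma a$ vertices of $O$ are free. Otherwise some $a$-set in $O$ consists of spare vertices. By (I2), all but at most $2\beta u$ vertices of $U$ have a neighbor in this set. By Lemma~\ref{Lstate}(i), every ordinary step of this round from such a vertex went into $O$. We can now bound $t$ as follows.
\begin{itemize}
\item At most $2\beta\gamma u=u/500$ ordinary steps went from $U$ to a vertex outside $O$.
\item At most $(\gamma+1)|O|\leq3u/40$ ordinary steps started or ended in $O$.
\item Every other vertex was supplied by Lemma~\ref{Lconnect}, or by a step from a vertex that was active at the start of the round. In task (a) there are at most $\gamma(2+\log 2u)$ such vertices. In task (b) there are at most $h(a)+1$ per path, and so at most $t/10+h(a)+2$ in total. Both bounds are at most $t/10+u/100$.
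\end{itemize}
Together these give $t<u/10$, a contradiction, which proves the claim. So before each later step, at least $u/(50\gamma)-2\gamma a\geq u/(125\gamma)$ vertices of $U$ are free, and the state is wide.

If the task is unfinished, return $U^*$ to $Q$ and start a new round with $U^*$ in place of $U$. Then (I1) holds because $u/(50\gamma)\leq u^*/(20\gamma)$, and (I2) holds by (\ref{Enext}). Since $u$ at least halves in each round, the task is eventually finished.
\end{proof}

\subsection{Completing the embedding}\label{Sfinish}

\begin{lemma}\label{Lclosed}
Let $n,m,\Delta$ satisfy (i) or (ii) of Theorem~\ref{Tmain}, with $C$ sufficiently large. Let $G$ be a graph with $|G|\leq n+60M$, and let $B$ be an $m$-joined set in $G$ with $|B|\geq n-60M$. If $|N[S]|\geq n$ for every $m$-set $S\subseteq B$, then $G$ contains $T$.
\end{lemma}
\begin{proof}
Let $\gamma=\Delta$ if (i) holds, and $\gamma=2$ otherwise. Take $\beta$ and $K$ from Lemma~\ref{Lfill}, and put
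\[ L=2K+2,\qquad r=16L/\beta,\qquad d=r+10L+2. \]
In both cases, a sufficiently large absolute constant $C$ ensures that
\begin{equation}\label{En}
n\geq10^4r(16/\beta)^LM.
\end{equation}
In particular $rM\leq10^{-8}\beta n$, which we use without further comment.

Write $|G|=n+s-1$, so that $1\leq s\leq61M$. Every $s$-set misses fewer than $m$ vertices of $B$, since an $m$-set $S\subseteq B$ missed by it would have $|N[S]|<n$.

\smallskip
\noindent\textbf{Step 1: Preparing the graph.} Apply Lemma~\ref{Lclean} with $P=V(G)$, $Q=B$, $a=s$ and our $d$ to get a set $W$. Let $V'=V(G)\setminus W$ and $s'=s-|W|\geq1$, so that $|V'|=n+s'-1$. Adding $W$ to an $s'$-set in $V'$ gives an $s$-set, and $|N[W]\cap B|\leq ds$. Hence
\begin{equation}\label{Emiss}
\text{every $s'$-set in $V'$ misses fewer than $m+ds$ vertices of $B$.}
\end{equation}

Let $a'=\lceil s'/L\rceil$. Call an $a'$-set in $B\setminus W$ \emph{poor} if it misses more than $\beta n/4$ vertices of $B$. Suppose that there are $r$ disjoint poor sets. On average, a vertex of $B$ is missed by at least $r\beta/8=2L$ of them. By convexity, some $L$ of them all miss the same set of at least
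\[ |B|\binom{2L}{L}\Big/\binom{r}{L}\geq|B|(\beta/16)^L>m+ds \]
vertices of $B$, where we used (\ref{En}). Their union has at least $s'$ vertices, which contradicts (\ref{Emiss}). So the union $E$ of a maximal family of disjoint poor sets has $|E|\leq ra'$.

Let $a=\min(a',m)$ and $B_1=B\setminus(W\cup E)$. By the maximality of the family if $a=a'$, and since $B$ is $m$-joined if $a=m$,
\begin{equation}\label{Ecore}
\text{every $a$-set in $B_1$ misses at most $\beta n/4$ vertices of $B$.}
\end{equation}
By Lemma~\ref{Lclean} with $P=Q=B_1$, we can delete fewer than $a$ vertices from $B_1$ to get a set $B_2$ such that
\begin{equation}\label{EB}
|\Gamma(S)\cap B_2|>4\Delta|S|\quad\text{for all nonempty $S\subseteq B_2$ with $|S|\leq a$.}
\end{equation}
By the choice of $W$, every $a'$-set $S\subseteq V'$ satisfies
\[ |\Gamma(S)\cap B_2|>(d-1)a'-|E|-a\geq10La'\geq10s'. \]
So by Lemma~\ref{Lclean} with $P=V'\setminus B_2$ and $Q=B_2$, we can delete fewer than $a'$ vertices from $V'\setminus B_2$ to get a set $X$ such that
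\begin{equation}\label{EX}
|\Gamma(S)\cap B_2|>4|S|\quad\text{for all nonempty $S\subseteq X$ with $|S|\leq s'$.}
\end{equation}
Here the lemma covers $|S|\leq a'$, and the preceding display covers larger sets. Note that $|V(G)\setminus B_2|\leq100rM$.

Place the root of $T$ on a vertex of $B_2$ and make the rest of $B_2$ free. Give capacity $2\Delta$ to the vertices of $B_2$, capacity $2$ to those of $X$, and capacity $0$ to all others. Let $\Lambda=2\Delta a+2s'\leq124M$. By (\ref{Ecore}) and (\ref{Emiss}), each $a$-set in $B_2$ and each $s'$-set in $X$ has at least $0.9n$ neighbors in $B_2$. Every set with capacity above $\Lambda$ contains one of these, so the state is roomy during the first $n/2$ moves. Together with (\ref{EB}) and (\ref{EX}), this also gives $|\partial S|\geq\min(2c(S),\Lambda)$ whenever $S\subseteq B_2$ or $S\subseteq X$. Hence the state is safe.

\smallskip
\noindent\textbf{Step 2: Covering $X$.} A \emph{slot} is a descending path $t_0t_1t_2t_3$ in $T$ whose four vertices each have exactly one child. By (\ref{Eleaves}), at most $26M$ vertices of $T$ do not have exactly one child. So all but at most $104M$ vertices of $T$ are the first vertex of a slot.

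Embed $T$ in the standard order by safe moves, with one exception. Suppose that the last embedded vertex $t_0$ starts a slot $t_0t_1t_2t_3$ and has image $v$. If there are an unoccupied $x\in X$ and two successive safe moves $x\to w$ and $x\to w'$ with $w$ adjacent to $v$, then make these moves and place $t_1,t_2,t_3$ on $w,x,w'$. Call this a \emph{detour}. If there is no detour, call $v$ \emph{stuck} and continue with a safe move as usual. Stop as soon as the embedded subtree $T_1$ has at least $n/10$ vertices.

\begin{claim}
Fewer than $a$ vertices of $X$ are unoccupied.
\end{claim}
\begin{proof}
Suppose not. Choose $a$ unoccupied vertices $x\in X$ and make two safe moves $x\to w_x$ and $x\to w_x'$ from each. The vertices $w_x$ form an $a$-set in $B_2$. There were at most $|X|$ detours, so the number of stuck vertices is at least $n/10-104M-3|X|-1>\beta n/4$. They all lie in $B_2$, so by (\ref{Ecore}) some stuck vertex $v$ is adjacent to some $w_x$. Undo all moves made since $v$ became stuck, except for the two from $x$. By Lemma~\ref{Lstate}(i), these two moves were available as a detour at $v$, a contradiction.
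\end{proof}

Set the capacities on $X$ to zero and lower $\Lambda$ to $2\Delta a$. All active vertices lie in $B_2$. At most $2(a'-1)$ vertices of $V'$ are neither free nor occupied, and $s'-1\geq L(a'-1)$. Therefore
\begin{equation}\label{Esurplus}
|Q|-(n-|T_1|)\geq s'-1-2(a'-1)\geq2K(a'-1).
\end{equation}
This surplus is always nonnegative, and it is at least $Ka$ if $a\geq2$.

\smallskip
\noindent\textbf{Step 3: The case $a=1$.} Here each vertex of $B_2$ is adjacent to all but at most $\beta n/4$ other vertices of $B_2$. At least $0.8n$ slots lie outside $T_1$, and each meets at most six others. Choose at least $n/10$ disjoint ones, and let $I$ be the set of their second vertices. Extend the embedding greedily to $T-I$ using free vertices. This is possible because, by (\ref{Esurplus}), at least $|I|$ vertices are always free.

Say that a remaining free vertex \emph{suits} $t\in I$ if it is adjacent to the images of both neighbors of $t$. Each $t\in I$ is suited by all but at most $\beta n/2$ free vertices, and each free vertex suits all but at most $\beta n/4$ elements of $I$. So a nonempty subset of $I$ of size at most $\beta n/4$ is suited by at least $|I|-\beta n/2\geq\beta n/4$ free vertices, and a larger one by all of them. Hall's theorem completes the embedding.

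\smallskip
\noindent\textbf{Step 4: The case $a\geq2$ under (i).} Here $\gamma=\Delta$. Lower all capacities to at most $\Delta$. Since $|Q|\geq n/2$, (\ref{Ecore}) and (\ref{Esurplus}) show that Lemma~\ref{Lfill}(a) applies, and it completes the embedding.

\smallskip
\noindent\textbf{Step 5: The case $a\geq2$ under (ii).} We may now assume that $\gamma=2$. Let $J$ be the rooted forest $T-T_1$. For $v\in J$, let $\lambda(v)$ be the number of children of $v$ that are leaves, and put
\[ f(j)=\sum_{v\in J}\min(j,\lambda(v)). \]
Let $D\geq0$ be the largest integer with $f(D)\geq200Dm$. For each $v\in J$, \emph{reserve} $\min(D,\lambda(v))$ of its leaf children, so that $f(D)$ leaves are reserved in total.

Call $v\in J$ \emph{heavy} if it has at least $D+1$ leaf children or at least $D+2$ non-leaf children. There are at most $f(D+1)/(D+1)$ vertices of the first kind. The non-leaves of $J$ form a forest with at most $f(1)\leq f(D+1)$ leaves, so by (\ref{Eleaves}) the same bound holds for the second kind. By the maximality of $D$, fewer than $400m$ vertices are heavy. Every other vertex of $J$ has at most $2D+1$ children.

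Let $J'$ be the forest formed by the heavy vertices and their ancestors in $J$. Mark the heavy vertices and the vertices with at least two children in $J'$. All leaves of $J'$ are heavy, so at most $800m$ vertices are marked. The unmarked vertices of $J'$ form at most $800m$ descending paths, each ending just above a marked vertex. Call such a path \emph{long} if it has at least $20h(m)$ inner vertices. Let $F$ consist of
\begin{itemize}
\item the vertices of $J'$, other than the inner vertices of long paths,
\item the unreserved children of heavy vertices, and
\item the roots of $J$.
\end{itemize}
Using (\ref{Eleaves}) and then (ii), we get
\begin{equation}\label{EF}
|F|\leq800m(20h(m)+2)+(400m+13M)+13M\leq n/10.
\end{equation}

Embed $F$ with parents before children. Place the lower end of each long path on any spare vertex, which we remove from $Q$, and place every other vertex of $F$ by a safe move from the image of its parent. Throughout and at the end, $|Q|\geq n/2$. So by (\ref{Ecore}), every set with capacity above $2\Delta a$ has at least $n/4$ free neighbors. This shows that the state stays roomy, so the embedding of $F$ is possible. It also shows that the resulting state is $\Lambda$-safe for every $\Lambda\leq n/4$. The surplus in (\ref{Esurplus}) is unchanged, and the capacity of each occupied vertex of $B_2$ exceeds its number of unembedded children by at least $\Delta\geq2$.

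Suppose first that $D=0$. Then every vertex of $J$ with a leaf child is heavy, so every non-leaf of $J$ lies in $J'$ and every leaf of $J$ lies in $F$. Only the inner vertices of the long paths remain. Lower all capacities to at most $2$. Since $h(a)\leq h(m)$, (\ref{Ecore}) and (\ref{Esurplus}) show that Lemma~\ref{Lfill}(b) applies, and it completes the embedding.

Finally, suppose that $D\geq1$. Lower all capacities to at most $2D+3$ and take $\Lambda=(2D+3)m$. We have $\Lambda\leq f(D)\leq13M\leq n/4$, so the state is safe. Every vertex of $T$ has at most $2D+1$ unembedded children, since those of a heavy vertex are reserved. So each occupied vertex of $B_2$ still has at least two units of capacity more than its number of unembedded children. Likewise, each free vertex has at least two more than the number of children of any unembedded vertex.

Until the reserved leaves are embedded, (\ref{Esurplus}) gives
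\[ |Q|\geq f(D)\geq200Dm\geq2m+20(2D+3)m. \]
As $B$ is $m$-joined, the state is $(2D+3,m)$-wide during this time. We can therefore embed each long path, using safe moves until $h(m)$ of its vertices remain and then Lemma~\ref{Lconnect}. This uses at most one unit of capacity at each vertex. Next we embed all other unreserved vertices by safe moves. The parents of the reserved leaves now lie in $B$, so Lemma~\ref{Lhall} completes the embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tembed}]
Suppose that $G$ does not contain $T$. By Lemma~\ref{Lmany}, $T$ has at most $13M$ leaves. Let $B$ be the set given by Lemma~\ref{Ljoined}. By (P1), the subgraph induced by $N[B]$ satisfies the hypotheses of Lemma~\ref{Lclosed}, a contradiction.
\end{proof}

\section{The lower bound}

The construction in \cite{MPY} uses a random graph whose degrees are too small to contain $T$. We use instead a random graph in which no small set has enough neighbors to host the non-leaves of $T$.

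\begin{proof}[Proof of Theorem~\ref{Tlower}]
Let $t=\lfloor m/3\rfloor\geq m/5$. Let $T$ be obtained from a path on $t$ vertices by adding pendant edges until each vertex of the path has degree $\Delta$. Then $n=|T|=t(\Delta-1)+2\geq\Delta m/6$. Put $n_0=n+m-1$ and $x=n_0/m$, and note that $x$ is large when $\Delta_0$ is large.

Let $G_0$ be the random graph on $n_0$ vertices in which each pair is independently a non-edge with probability $q=(ex)^{-5/(2m)}$. The expected number of copies of $K_{m,m}$ in $G_0^c$ is at most $(ex)^{2m}q^{m^2}=(ex)^{-m/2}<1/2$. The number of vertices missed by a given $t$-set is binomial with mean
\[ (n_0-t)q^t\geq\frac{n_0}{2}(ex)^{-5/6}\geq\frac{mx^{1/6}}{5}\geq2m. \]
By the Chernoff bound, it is less than $m$ with probability at most $\exp(-mx^{1/6}/40)$. There are at most $(ex)^m$ sets of size $t$. So for large $x$ we can fix $G_0$ such that $G_0^c$ has no $K_{m,m}$ and every $t$-set $S$ has $|N[S]|\leq n_0-m<n$. Every vertex of $T$ lies on the path or is adjacent to it, so $G_0$ does not contain $T$.

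Let $G$ be the disjoint union of $G_0$ and $k-2$ cliques of order $n-1$. It has $(k-1)(n-1)+m$ vertices and does not contain $T$. In a copy of $K_m^k$ in $G^c$, each of the cliques would meet at most one part. Two parts would then lie entirely in $G_0$, which is impossible. Hence $R(T,K_m^k)>(k-1)(n-1)+m$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{Tmain} and~\ref{Tlower} show that the threshold for $K_m^k$-goodness has order $\Delta m$ when $\Delta$ is bounded and when $\Delta\geq\log m$. It is natural to expect the same in between, but we have not been able to prove this.

\begin{conjecture}\label{Cmain}
There is an absolute constant $C$ such that, with $H$, $m$ and $T$ as in Theorem~\ref{Tmain}, the tree $T$ is $H$-good whenever $n\geq C\Delta m$.
\end{conjecture}

Lemmas~\ref{Lmany} and~\ref{Ljoined} need only $n\geq200\Delta m$. So Conjecture~\ref{Cmain} would follow from proving Lemma~\ref{Lclosed} for $n\geq C\Delta m$, a statement that no longer involves $\chi(H)$. The term $m\log m$ enters our proof only in (\ref{EF}), where the paths between heavy vertices that are too short for Lemma~\ref{Lconnect} are embedded early. The remaining difficulty is thus a tree with few leaves whose vertices of large degree occur throughout it at distances much smaller than $\log m$. We have not tried to optimize the exponent $\Delta^4$ in (i). A bound of the form $n\geq\Delta^{O(1)}m$ for all $\Delta$ and $m$ would already be of interest.

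\section*{Appendix}

The argument below follows Friedman and Pippenger \cite{FP}. It uses only that $\partial S=\bigcup_{v\in S}\partial\{v\}$, so it applies equally to directed graphs.

\begin{proof}[Proof of Lemma~\ref{Lstate}]
For (i), only the undoing of a move $v\to w$ needs comment. If $v\in S$, it increases $|\partial S|$ by one and $\min(c(S),\Lambda)$ by at most one. If $v\notin S$, it leaves $c(S)$ unchanged and does not decrease $|\partial S|$. For the last assertion of (i), remove the spare vertex from $Q$ and then undo the intervening moves.

Now suppose that the state is safe and roomy. Call $S$ \emph{tight} if $|\partial S|=c(S)\leq\Lambda$. The empty set is tight, and every set that is not tight has $|\partial S|>\min(c(S),\Lambda)$. If $S$ and $S'$ are tight, then
\[ |\partial(S\cup S')|\leq|\partial S|+|\partial S'|-|\partial(S\cap S')|\leq c(S)+c(S')-c(S\cap S')=c(S\cup S')\leq2\Lambda. \]
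As the state is roomy, this forces $c(S\cup S')\leq\Lambda$. As it is safe, $S\cup S'$ is then tight.

For (ii), let $S^*$ be the union of all tight sets, so that $|\partial S^*|\leq\Lambda$. Removing a free vertex outside $\partial S^*$ affects only sets that are not tight, so every such vertex is spare.

For (iii), let $S_v$ be the union of all tight sets not containing $v$. Suppose that $\partial\{v\}\subseteq\partial S_v$. Then $S=S_v\cup\{v\}$ satisfies $|\partial S|=c(S_v)<c(S)$ and $|\partial S|\leq\Lambda$. This contradicts safety if $c(S)\leq\Lambda$, and roominess otherwise. So we can choose $w\in\partial\{v\}\setminus\partial S_v$, and we check that the move $v\to w$ is safe. If $v\notin S$ and $w\in\partial S$, then $S$ was not tight, so it can afford to lose $w$. If $v\in S$ and $c(S)\leq\Lambda$, then $|\partial S|$ and $c(S)$ both drop by one. If $v\in S$ and $c(S)>\Lambda$, then $|\partial S|\geq2\Lambda$ after the move. No other set is affected.
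\end{proof}

\end{document}
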